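\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\cF}{\mathcal{F}}

\title{A short proof for uniform set systems with small VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chao, Xu, Yip and Zhang proved that a $(d+1)$-uniform set system on $n$ points with VC-dimension at most $d$ has at most $\binom{n-1}{d}+O_d(n^{d-1-\frac{1}{4d-2}})$ members. Yang and Yu later lowered the error term to $O_d(n^{d-2})$, which is the correct order. We give a short proof of the stronger bound that uses only elementary counting and relies on no earlier result. We choose one vertex by averaging, and use it to define an explicit, almost injective map from the set system to the $d$-sets avoiding that vertex.
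\end{abstract}

\section{Introduction}
\subsection{Background}
A set system $\cF$ \emph{shatters} a set $S$ if each subset of $S$ equals $F\cap S$ for some $F\in\cF$. The \emph{VC-dimension} of $\cF$ is the largest size of a set that it shatters. The Sauer--Shelah lemma~\cite{Sauer,Shelah,VC} determines how large a set system on $[n]$ with a given VC-dimension can be. Its uniform counterpart is still open.

\begin{ques}\label{question}
How many members can a family $\cF\subseteq\binom{[n]}{d+1}$ of VC-dimension at most $d$ have?
\end{ques}

Frankl and Pach~\cite{FP} obtained the upper bound $\binom{n}{d}$ by linear algebra. They and Erd\H{o}s~\cite{Erdos} conjectured that for large $n$ the answer is $\binom{n-1}{d}$, the size of a star, which would have extended the Erd\H{o}s--Ko--Rado theorem. Ahlswede and Khachatrian~\cite{AK} refuted this with a family of size $\binom{n-1}{d}+\binom{n-4}{d-2}$. Their family is optimal for $d=2$ and $n\ge7$, as Wang, Xu and Zhang~\cite{WXZ} showed. For $d\ge3$, Tran and Xu~\cite{TX} and Zhao and Ge~\cite{ZG} have found larger ones.

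The first improvements of the upper bound, by Mubayi and Zhao~\cite{MZ} and by Ge, Xu, Yip, Zhang and Zhao~\cite{GXYZZ}, were at most logarithmic in $n$. Chao, Xu, Yip and Zhang~\cite{CXYZ} then proved that, for $d\ge2$ and large $n$,
\begin{equation}\label{eq:CXYZ}
|\cF|\le\binom{n-1}{d}+O_d\big(n^{d-1-\frac{1}{4d-2}}\big),
\end{equation}
and Yang and Yu~\cite{YY} sharpened the error term to $O_d(n^{d-2})$.

\subsection{A short proof of the upper bound}
We give a simpler proof of~\eqref{eq:CXYZ}, in the sharpened form of Yang and Yu.

\begin{theorem}\label{thm:main}
For every integer $d\ge2$ there is a constant $C_d>0$ with the following property. If $n\ge d+1$ and $\cF\subseteq\binom{[n]}{d+1}$ has VC-dimension at most $d$, then
\[
|\cF|\le\binom{n-1}{d}+C_d\,n^{d-2}.
\]
\end{theorem}

This implies~\eqref{eq:CXYZ}, since $d-2<d-1-\frac{1}{4d-2}$.

To our knowledge, there are two earlier proofs of~\eqref{eq:CXYZ}. The one in~\cite{CXYZ} combines the sunflower lemma, the Frankl--Pach bound and the Kruskal--Katona theorem to find a small set meeting almost all members, and then estimates six subfamilies. The one in~\cite{YY} also starts from the sunflower lemma. It classifies the links of $(d-1)$-element missing traces, passes to a subfamily and splits it into five classes according to two special vertices. It then builds a fractional assignment, which is finally turned into an injection.

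Our new ingredient is a vertex $v$ such that almost every $d$-set through $v$ lies in exactly one member of $\cF$. Such a vertex tells us which element to delete from almost every member, and the resulting map replaces the structural analysis of both papers.

The other two ingredients are adapted from earlier work, and we prove them in full. Lemma~\ref{lem:witness} is a version of~\cite[Claim~3.2]{CXYZ}, which extends~\cite[Lemma~3]{MZ}. In place of sunflowers we use a classical branching argument, as in Erd\H{o}s and Lov\'asz~\cite{EL}. The idea of Claim~\ref{claim:uncovered} appears in Case~2 of the proof of~\cite[Claim~3.8]{CXYZ}. Yang and Yu~\cite[Lemma~2.5]{YY} used that idea to offset losses against uncovered $d$-sets, as we do, and they also chose their two vertices by averaging.

\section{A useful tool}
From now on, $d\ge2$ is fixed and $\cF\subseteq\binom{[n]}{d+1}$ has VC-dimension at most $d$. Constants implicit in $O(\cdot)$ depend only on $d$. We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$.

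A \emph{witness} of a member $F\in\cF$ is a set $B\subseteq F$ such that $F\cap G\ne B$ for all $G\in\cF$. Every member has a witness because it is not shattered, and taking $G=F$ shows that witnesses have size at most $d$. For each $F\in\cF$, fix a witness $B_F$ of maximum size.

\begin{lemma}\label{lem:witness}
Let $B\subseteq[n]$ with $|B|\le d$, and put $k=d+1-|B|$. Then at most $k^k$ members $F\in\cF$ satisfy $B_F=B$.
\end{lemma}

\begin{proof}
For $A\supseteq B$ with $|A|\le d+1$, let $f(A)$ count the members $F\supseteq A$ with $B_F=B$. We prove $f(A)\le k^{d+1-|A|}$ by downward induction on $|A|$. The lemma is the case $A=B$.

The bound is trivial if $|A|=d+1$ or $f(A)=0$. Otherwise, take a member $F_0$ counted by $f(A)$ and an element $y\in F_0\setminus A$. By maximality, $B+y$ is not a witness of $F_0$, so some $G\in\cF$ has $G\cap F_0=B+y$. In particular, $G\cap A=B$. Every $F$ counted by $f(A)$ satisfies $F\cap G\supsetneq B$, so it contains one of the $k$ elements of $G\setminus B$. None of these lies in $A$, and hence
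\[
f(A)\le\sum_{z\in G\setminus B}f(A+z)\le k\cdot k^{d-|A|}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We may assume that $|\cF|\ge\binom{n-1}{d}$. Call a $d$-set \emph{private} if it lies in exactly one member of $\cF$, and \emph{uncovered} if it lies in none. If $|B_F|=d$, then $B_F$ is private, since a second member containing it would meet $F$ exactly in $B_F$.

\subsection{Overview of the proof}
Suppose for a moment that $|B_F|=d$ for all $F$, and fix any vertex $v$. Send $F$ to $F-v$ if $v\in F$, and to the private set $B_F$ otherwise. This is an injection into the $d$-sets avoiding $v$, so $|\cF|\le\binom{n-1}{d}$. In general, we choose $v$ so that this map extends to all but $O(n^{d-2})$ members. The extension may have collisions, but many collisions force many uncovered $d$-sets, and these lie outside the image.

\subsection{Choosing the vertex}
\begin{claim}\label{claim:vertex}
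Some $v\in[n]$ lies in only $O(n^{d-2})$ non-private $d$-sets.
\end{claim}

\begin{poc}
By Lemma~\ref{lem:witness}, all but $O(n^{d-1})$ members $F$ have $|B_F|=d$, and their witnesses $B_F$ are distinct private sets. So the number of non-private $d$-sets is at most
\[
\binom{n}{d}-|\cF|+O(n^{d-1})\le\binom{n-1}{d-1}+O(n^{d-1})=O(n^{d-1}).
\]
On average, a vertex lies in a $d/n$ fraction of them.
\end{poc}

Fix such a $v$ and let $V=[n]-v$. Call $T\in\binom{V}{d-1}$ \emph{good} if $T+v$ is private. In that case, let $x(T)\in V\setminus T$ be the unique element with $T+v+x(T)\in\cF$.

\subsection{The near-injection}
Let $\cF'$ be the union of the disjoint families
\begin{align*}
\cF_1&=\{F\in\cF: v\in F\},\\
\cF_2&=\{F\in\cF: v\notin F,\ |B_F|=d\},\\
\cF_3&=\{F\in\cF: v\notin F,\ |B_F|=d-1,\ B_F\text{ is good}\}.
\end{align*}
If $F\in\cF\setminus\cF'$, then either $|B_F|\le d-2$, or $B_F$ is a $(d-1)$-subset of $V$ that is not good. By Claim~\ref{claim:vertex} there are $O(n^{d-2})$ such sets, so Lemma~\ref{lem:witness} gives
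\begin{equation}\label{eq:discard}
|\cF\setminus\cF'|=O(n^{d-2}).
\end{equation}

If $F\in\cF_3$, then the member $B_F+v+x(B_F)$ cannot meet $F$ exactly in $B_F$. As $v\notin F$, this forces $x(B_F)\in F\setminus B_F$. We can therefore define $\phi:\cF'\to\binom{V}{d}$ by
\[
\phi(F)=
\begin{cases}
F-v, & \text{if } F\in\cF_1,\\
B_F, & \text{if } F\in\cF_2,\\
F-x(B_F), & \text{if } F\in\cF_3.
\end{cases}
\]
Note that $\phi(F)\subseteq F$ in every case, and that $B_F\subseteq\phi(F)$ when $F\in\cF_3$.

\begin{claim}\label{claim:collision}
If $F,G\in\cF'$ are distinct and $\phi(F)=\phi(G)=S$, then $F,G\in\cF_3$ and $x(B_F)\ne x(B_G)$. In particular, $B_F$ and $B_G$ are distinct $(d-1)$-subsets of $S$.
\end{claim}

\begin{poc}
The set $S$ lies in two members, so it is not private, and neither $F$ nor $G$ is in $\cF_2$. They are not both in $\cF_1$, where $\phi$ is injective. Suppose that $F\in\cF_1$ and $G\in\cF_3$. Then $F=S+v$ contains the private set $B_G+v$, so $F=B_G+v+x(B_G)$. This puts $x(B_G)$ in $S=G-x(B_G)$, which is absurd. Hence $F,G\in\cF_3$. Since $F=S+x(B_F)$ and $G=S+x(B_G)$ are distinct, $x(B_F)\ne x(B_G)$.
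\end{poc}

Call $S\in\binom{V}{d}$ a \emph{collision} if it has at least two preimages under $\phi$. Let $Q$ be the number of collisions, and let $M$ be the number of uncovered sets in $\binom{V}{d}$. An uncovered set has no preimage, and a collision has at most $d$ preimages by Claim~\ref{claim:collision}. Thus
\begin{equation}\label{eq:count}
|\cF'|\le\binom{n-1}{d}-M+(d-1)Q.
\end{equation}

\subsection{Counting the collisions}
For each collision $S$, select two of its preimages. By Claim~\ref{claim:collision}, their chosen witnesses have the form $E+a$ and $E+b$, where $|E|=d-2$ and $S=E+a+b$. We call $E$ the \emph{core} of $S$. For $E\in\binom{V}{d-2}$, let $q(E)$ be the number of collisions with core $E$, and let $m(E)$ be the number of uncovered sets in $\binom{V}{d}$ that contain $E$. Then
\begin{equation}\label{eq:sums}
\sum_E q(E)=Q\qquad\text{and}\qquad\sum_E m(E)=\binom{d}{2}M.
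\end{equation}

\begin{claim}\label{claim:uncovered}
For every $E\in\binom{V}{d-2}$, we have $m(E)\ge q(E)\big(q(E)-33\big)/32$.
\end{claim}

\begin{poc}
Let $H$ be the graph on $V\setminus E$ in which $ab$ is an edge if $E+a+b$ is a collision with core $E$. It has $q=q(E)$ edges. For a non-isolated vertex $a$, write $x_a=x(E+a)$. If $ab$ is an edge, then $x_a\ne x_b$, and $E+a+b+x_a$ is a member of $\cF$ with chosen witness $E+a$. So $H$ has maximum degree at most $4$, by Lemma~\ref{lem:witness} with $k=2$. Moreover, for every edge $ab$, the definition of a witness shows that
\begin{equation}\label{eq:hit}
\text{every member of $\cF$ containing $E+a$ meets $\{b,x_a\}$.}
\end{equation}

For an edge $e=ab$, put $e^*=\{a,b,x_a,x_b\}$. Call two edges $e,e'$ \emph{separated} if $e^*\cap e'=\emptyset$ and $e\cap(e')^*=\emptyset$. Each $e^*$ meets at most $16$ edges, so at least $\binom{q}{2}-16q$ pairs of edges are separated.

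Let $ab$ and $a'b'$ be separated. Since $x_{a'}\ne x_{b'}$, we may assume that $x_a\ne x_{a'}$, by exchanging the names $a'$ and $b'$ if necessary. Then the three sets
\[
E+a+a',\qquad\{b,x_a\},\qquad\{b',x_{a'}\}
\]
are pairwise disjoint. By~\eqref{eq:hit}, a member containing the first would meet both of the others, and so would have at least $d+2$ elements. Hence the $d$-set $E+a+a'$ is uncovered.

A given set $E+a+a'$ arises in this way from at most $16$ pairs of edges, because one edge must contain $a$ and the other $a'$. Therefore $m(E)\ge\frac{1}{16}\big(\binom{q}{2}-16q\big)=q(q-33)/32$.
\end{poc}

If $q(E)\ge33+32d^3$, then Claim~\ref{claim:uncovered} gives $m(E)\ge d^3q(E)$. So $q(E)\le33+32d^3+m(E)/d^3$ for every $E$. Summing over $E$ and using~\eqref{eq:sums}, we get $Q\le M/d+O(n^{d-2})$. Together with~\eqref{eq:discard} and~\eqref{eq:count}, this yields
\[
|\cF|\le\binom{n-1}{d}-M+\frac{d-1}{d}M+O(n^{d-2})\le\binom{n-1}{d}+O(n^{d-2}),
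\]
which proves Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}
The Ahlswede--Khachatrian family shows that collisions do occur. For $d=2$ and $n\ge7$, put $U=[n]\setminus\{1,2,4\}$. The family consists of the triples $\{1,2,u\}$, $\{2,4,u\}$ and $\{1,u,w\}$ with distinct $u,w\in U$, together with $\{1,2,4\}$ and $\{1,3,4\}$. The members with no private pair are $\{1,3,4\}$, $\{2,3,4\}$ and the triples $\{1,2,u\}$ with $u\ge3$. We may choose their witnesses to be $\{3\}$, $\{4\}$ and $\{u\}$, respectively.

Take $v=n$. Then $x(\{4\})=2$ and $x(\{u\})=1$ for $u\in U-n$, and no member is discarded. The map $\phi$ hits every pair in $[n-1]$ exactly once, except that both $\{1,3,4\}$ and $\{2,3,4\}$ go to $\{3,4\}$. So~\eqref{eq:count} holds with equality, with $M=0$ and $Q=1$, and gives the extremal value $\binom{n-1}{2}+1$.

We have made no attempt to optimize $C_d$. The constructions in~\cite{AK,TX,ZG} all exceed $\binom{n-1}{d}$ by $(1+o(1))\binom{n}{d-2}$. It would be interesting to know whether a finer count of the collisions and the discarded members gives a matching upper bound.

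\end{document}
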